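\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prb}{Problem}

\newcommand{\MSO}{{\mathrm{MSO}}}
\newcommand{\LL}{\log\log n}
\newcommand{\LLL}{\log\log\log n}

\title{The quantifier depth at which the zero-one law for sparse random graphs breaks down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Spencer proved that, for irrational $\alpha\in(0,1)$, every fixed first order sentence is a.a.s.\ true or a.a.s.\ false in $G(n,n^{-\alpha})$. We determine how far this law extends when the quantifier depth grows with $n$. For almost every $\alpha$ the answer is $\log_2\log_2\log_2 n+O(1)$, and the law breaks down completely within a bounded window. Below the window, the random graph a.a.s.\ satisfies all sentences of the limit theory simultaneously. Above it, a.a.s.\ a single sentence defines the graph up to isomorphism. The previous upper bound, for the easier task of distinguishing two independent samples, was of order $\log n/\log\log n$.

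For every $\alpha\in(0,1)$, the depth needed to define $G(n,n^{-\alpha})$ is $o(\log\log n)$, and this general bound is best possible. The depth drops to $(1+o(1))\log^*n$ if $\alpha$ is rational, or if monadic quantifiers are allowed. A bounded number of variables always suffices, and fixed point logic without counting a.a.s.\ captures polynomial time on $G(n,n^{-\alpha})$.
\end{abstract}

\section{Introduction}\label{intro}

The binomial random graph $G(n,p)$ has vertex set $V=\{1,\ldots,n\}$ and contains each possible edge independently with probability $p$. Its logical study goes back to Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and to Fagin \cite{Fagin}, who proved the zero-one law for $p=1/2$. We consider the sparse case $p=n^{-\alpha}$ with fixed $\alpha\in(0,1)$, and write $G_n=G(n,n^{-\alpha})$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

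First order (FO) sentences about graphs use adjacency $\sim$, equality, Boolean connectives and quantifiers over vertices. Monadic second order (MSO) sentences may also quantify over sets of vertices. The \emph{quantifier depth} of a sentence is the largest number of quantifiers nested in one another. See \cite{Libkin,Strange} for background. We write $\log$ for the binary logarithm. We put $\log^*n=\min\{i:T(i)\ge n\}$, where $T(1)=2$ and $T(i+1)=2^{T(i)}$.

Let $\mathcal T_\alpha$ be the set of FO sentences that hold a.a.s.\ in $G_n$. The central result of the area is due to Shelah and Spencer \cite{ShSp}.

\begin{theorem}\label{SS}
If $\alpha$ is irrational, then for every FO sentence $\varphi$ either $\varphi\in\mathcal T_\alpha$ or $\neg\varphi\in\mathcal T_\alpha$.
\end{theorem}

Much of the later work asks how deep a sentence must be to violate a zero-one law. Kupavskii and Zhukovskii \cite{KZ} found all $\alpha$ at which FO or MSO sentences of depth $3$ do so, and showed that MSO sentences of depth $4$ do so for infinitely many $\alpha$. Yarovikov and Zhukovskii \cite{YZ} proved that FO sentences of depth $4$ do so for only finitely many $\alpha$. For irrational $\alpha$ no fixed FO depth is enough, and the question becomes how fast the depth must grow with $n$.

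There are three natural ways to measure this. For a finite graph $G$, let
\begin{itemize}
\item $F(G)$ be the least depth of a sentence of $\mathcal T_\alpha$ that is false in $G$;
\item $D(G,G')$ be the least depth of an FO sentence that is true in $G$ and false in $G'$;
\item $D(G)$ be the least depth of an FO sentence that \emph{defines} $G$, that is, holds exactly in the graphs isomorphic to $G$.
\end{itemize}
For irrational $\alpha$ and non-isomorphic $G,G'$ we have
$$
F(G)\le D(G),\qquad \min\{F(G),F(G')\}\le D(G,G')\le D(G).
$$

Kim, Pikhurko, Spencer and Verbitsky \cite{KPSV} showed that $D(G(n,p))$ has order $\log n$ for constant $p$ and order $\log^*n$ for certain specially chosen $p$. They left the general behavior open. The case $p=c/n$ was treated in \cite{BFL}. The closest earlier work is by Hershko and Zhukovskii \cite{HZ}, who studied two independent copies $G_n,G_n'$. For irrational $\alpha$ that are not Liouville numbers, they proved that
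$$
\Omega(\LLL)\le D(G_n,G_n')\le O(\log n/\LL),
$$
where the lower bound holds a.a.s.\ and the upper bound holds in probability.

We close this gap. For almost every $\alpha$, we find all three parameters up to an additive constant. Consider the following condition on $\alpha$: there is a constant $A$ such that
\begin{equation}\label{dioph}
\Bigl|\alpha-\frac ab\Bigr|\ge\frac1{b^2(\log b)^{A}}\quad\text{for all integers $a$ and all large integers $b$.}
\end{equation}
It holds for almost every $\alpha$ by the Borel--Cantelli lemma, and it holds for every quadratic irrational.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ satisfy \eqref{dioph}. There is $C=C(\alpha)$ such that a.a.s.
$$
\LLL-C\le F(G_n)\le D(G_n)\le\LLL+C.
$$
\end{theorem}

The same bounds follow for $D(G_n,G_n')$. Thus, up to depth $\LLL-C$, the zero-one law holds uniformly over all sentences. At depth $\LLL+C$, \emph{every} graph property is a.a.s.\ equivalent to a sentence depending on $n$, namely a disjunction of defining sentences.

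Recall that the \emph{irrationality exponent} $\mu(\alpha)\in[2,\infty]$ is the infimum of those $\mu$ for which $|\alpha-a/b|\ge b^{-\mu}$ for all $a$ and all large $b$. It is infinite exactly for the Liouville numbers.

\begin{theorem}\label{exponent}
Let $\alpha\in(0,1)$ be irrational with $\mu=\mu(\alpha)<\infty$. Then a.a.s.
$$
\frac{1-o(1)}{\log\mu}\,\LLL\le F(G_n)\le D(G_n)\le\frac{1+o(1)}{\log\frac{\mu}{\mu-1}}\,\LLL .
$$
\end{theorem}

By Roth's theorem, both bounds are $(1+o(1))\LLL$ for every algebraic irrational $\alpha$. Some arithmetic assumption is necessary, as the next result shows.

\begin{theorem}\label{all}
For all $\alpha\in(0,1)$ and $\varepsilon>0$, a.a.s.\ $D(G_n)\le\varepsilon\LL$. Conversely, for every function $\omega(n)\to\infty$ there are an irrational $\alpha\in(0,1)$ and an infinite sequence of $n$ along which a.a.s.\ $F(G_n)\ge(\LL)/\omega(n)$.
\end{theorem}

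A rational exponent shortens definitions drastically, and so do set quantifiers. Let $D_\MSO(G)$ be the least depth of an MSO sentence that defines $G$. Clearly $D_\MSO(G)\le D(G)$.

\begin{theorem}\label{star}
For every $\alpha\in(0,1)$, a.a.s.
$$
\log^*n-\log^*\log^*n-3\le D_\MSO(G_n)\le\log^*n+O(1).
$$
The upper bound is achieved by a sentence $\exists X\exists Y\varphi$, where $\varphi$ is a first order formula with two variables. If $\alpha$ is rational, then a.a.s.\ also $D(G_n)\le\log^*n+O(1)$.
\end{theorem}

Our last theorem concerns the number of variables and least fixed point logic (LFP). On $G(n,1/2)$ this logic obeys the zero-one law \cite{BGK}, and it a.a.s.\ captures polynomial time once counting is added \cite{HKL}. Shelah \cite{Shelah} showed that the zero-one law for LFP fails on sparse random graphs. In fact, no counting is needed there.

\begin{theorem}\label{lfp}
Let $\alpha\in(0,1)$.

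1. All the above upper bounds on $D(G_n)$ are achieved by sentences with $\lceil1/\alpha\rceil+3$ variables. A.a.s.\ no FO sentence with $\lceil1/\alpha\rceil$ variables defines $G_n$.

2. For every graph property decidable in polynomial time there is an LFP sentence that a.a.s.\ agrees with it on $G_n$.
\end{theorem}

Here is where the triple logarithm comes from. A set of $n^{\alpha-c}$ vertices has a neighborhood of density about $n^{-c}$, and disjoint sets have independent neighborhoods. Intersecting neighborhoods adds the exponents $c$. A conjunction costs no quantifier depth, so one quantifier can add arbitrarily many exponents, provided that their sum is below $1$. The exponents that arise are the residues of $-h$ modulo $\alpha$, for positive integers $h$. If those with $h$ of order $t$ are available, then the smallest is about $1/t$. We can therefore add about $t$ of them and reach $h$ of order $t^2$. After $\LLL$ squarings, $t$ is a power of $\log n$, and a bounded number of further steps separates all vertices. The same squaring governs Duplicator's strategy, which is why the bounds match.

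The lower bounds use the look-ahead strategy from the proof of Theorem~\ref{SS} (see \cite{Strange}), made quantitative in the spirit of \cite{HZ}. The main new part is the upper bound. It has several precursors. Vertices of a random graph are identified by their adjacencies to a small set in \cite{BES}, conjunctions of many different shallow formulae are exploited in \cite{PSV}, and rational approximations of $\alpha$ are built into sentences in \cite{ST}.

We do not obtain a formula for individual Liouville numbers, which leaves the following question.

\begin{prb}
Find the order of $F(G_n)$ and $D(G_n)$ for every Liouville number $\alpha$ in terms of its continued fraction.
\end{prb}

Table~\ref{results} summarizes the bounds. Section~\ref{pre} collects the tools. In Section~\ref{fail} we construct the defining sentences and prove Theorems~\ref{star} and~\ref{lfp}. In Section~\ref{hold} we prove the lower bounds of Theorems~\ref{main}--\ref{all}.

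\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\alpha$ & $D(G_n)$ & $D_\MSO(G_n)$\\
\hline
rational & $(1+o(1))\log^*n$ & $(1+o(1))\log^*n$\\
\hline
almost every & $\LLL+O(1)$ & $(1+o(1))\log^*n$\\
\hline
irrational, not Liouville & $\Theta(\LLL)$ & $(1+o(1))\log^*n$\\
\hline
arbitrary & $o(\LL)$ & $(1+o(1))\log^*n$\\
\hline
\end{tabular}
\caption{\small The quantifier depth needed to define $G(n,n^{-\alpha})$.}
\label{results}
\end{table}

\section{Preliminaries}\label{pre}

Throughout, $n$ is large and
$$
p=n^{-\alpha},\qquad\theta=1-\alpha,\qquad r=\lceil1/\alpha\rceil-1.
$$
Thus $r\ge1$ and $r\alpha<1\le(r+1)\alpha$. Implied constants may depend on $\alpha$.

\medskip
\textbf{Approximation by rationals}
\smallskip

For a positive integer $h$, let $c(h)=\alpha\lceil h/\alpha\rceil-h\in[0,\alpha)$ be the residue of $-h$ modulo $\alpha$.

\begin{lemma}\label{add}
Let $h=1+h_1+\ldots+h_\ell$, and suppose that $\sigma=c(h_1)+\ldots+c(h_\ell)<1$. Then $c(h)=(j+1)\alpha+\sigma-1$ for some $j\in\{0,\ldots,r\}$.
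\end{lemma}

\begin{proof}
Take $j=\lceil(1-\sigma)/\alpha\rceil-1$. Then $(j+1)\alpha+\sigma-1$ lies in $[0,\alpha)$ and is congruent to $-h$ modulo $\alpha$.
\end{proof}

For irrational $\alpha$ and a positive integer $t$, put
$$
\gamma(t)=\min\{|v-\alpha e|:\ v,e\in\mathbb Z,\ 1\le v\le t\},\qquad q(t)=\min\{q:\ \gamma(q)<1/t\}.
$$
Then $0<\gamma(h)\le c(h)\le\alpha-\gamma(h)$. The function $q(t)$ is nondecreasing and tends to infinity.

\begin{lemma}\label{net}
Let $\alpha$ be irrational. Then $q(t)\le t$, and every closed interval of length $3/q(t)$ contains a number $\alpha e-h$ with $e,h\in\mathbb Z$ and $t\le h<2t$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $u,q$ with $1\le q\le t$ and $|q/\alpha-u|<1/t$. Hence $\gamma(q)<1/t$ and $q(t)\le q$. Every term of the progression $-t/\alpha+\frac1q\mathbb Z$ has the form $e-t/\alpha-iu/q$ with $e\in\mathbb Z$ and $0\le i<q$. It therefore lies within $1/t\le1/q$ of $e-(t+i)/\alpha$. So the numbers $e-h/\alpha$ with $t\le h<2t$ meet every closed interval of length $3/q$. It remains to multiply by $\alpha<1$.
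\end{proof}

The definitions give the following estimates for large $t$. If $\mu=\mu(\alpha)<\infty$, then
\begin{equation}\label{est1}
\gamma(t)\ge t^{1-\mu-o(1)},\qquad q(t)\ge t^{1/(\mu-1)-o(1)}.
\end{equation}
If \eqref{dioph} holds, then $\mu=2$ and, for some constant $B>0$,
\begin{equation}\label{est2}
\gamma(t)\ge\frac1{t(\log t)^B},\qquad q(t)\ge\frac t{(\log t)^B}.
\end{equation}
We call a positive integer $L$ \emph{moderate} if
$$
L\le(\ln n)^{1/5}\quad\text{and}\quad\gamma(L)\ge(\ln n)^{-1/2}.
$$
Every fixed $L$ is moderate for large $n$, and every positive integer below a moderate one is moderate. If $\mu<\infty$, then by \eqref{est1} every $L\le(\ln n)^{1/(5\mu)}$ is moderate.

\medskip
\textbf{Refinement without counting}
\smallskip

Let $\Pi_0$ be a partition of the vertex set $V$ of a graph $G$. Two vertices lie in the same class of $\Pi_{d+1}$ if they lie in the same class of $\Pi_d$ and have neighbors in exactly the same classes of $\Pi_d$. The numbers of these neighbors are ignored. A set is \emph{$d$-definable} if it is a union of classes of $\Pi_d$. A partition is \emph{discrete} if all its classes are singletons.

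We use two choices of $\Pi_0$. In the \emph{rooted start}, the \emph{roots} $1,\ldots,r+2$ are singletons, and the other vertices are classified by the set of roots adjacent to them. In the \emph{monadic start}, $\Pi_0$ is a fixed partition into four classes, three of which have size $\lceil1/p\rceil$.

\begin{lemma}\label{sentence}
Suppose that $\Pi_d$ is discrete. For the rooted start, $G$ is defined by an FO sentence of depth $d+r+4$ with $r+4$ variables. For the monadic start, $G$ is defined by a sentence $\exists X\exists Y\varphi$, where $\varphi$ is a first order formula of depth $d+2$ with two variables.
\end{lemma}

\begin{proof}
The classes of $\Pi_0$ are described by quantifier-free formulae with parameters: either the $r+2$ roots or two sets $X,Y$. If $\psi(x)$ describes a class, then $\exists y\,(x\sim y\wedge\psi(y))$ describes the vertices with a neighbor in it. Here $\psi(y)$ is obtained by exchanging $x$ and $y$. By induction, each vertex $v$ is described by a formula $\psi_v(x)$ of depth $d$ that uses only $x$, $y$ and the parameters.

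Let $\tau_{uv}(x,y)$ say that $x,y$ are equal or adjacent exactly when $u,v$ are. Take the conjunction of
$$
\bigwedge_v\exists x\,\psi_v(x),\qquad\forall x\bigvee_v\psi_v(x),\qquad\forall x\forall y\bigwedge_{u,v}\bigl(\psi_u(x)\wedge\psi_v(y)\to\tau_{uv}(x,y)\bigr),
$$
and quantify the parameters existentially. This sentence holds in $G$. In any of its models, each $\psi_v$ has a unique solution, and mapping $v$ to that solution is an isomorphism.
\end{proof}

\textbf{Revealing the edges}
\smallskip

A \emph{configuration of depth $d$} consists of a set $Z\subset V$ and a family of pairwise disjoint subsets of $V\setminus Z$, called \emph{cells}, such that $Z$ and all cells are $d$-definable. We always construct configurations in $G_n$ by examining only the pairs of vertices that meet $Z$. Given everything examined so far, the pairs inside $V\setminus Z$ are thus independent edges with probability $p$. The \emph{weight} of a cell $S$ is $w(S)=p|S|$.

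In a \emph{round}, we select cells $S_1,\ldots,S_M$, called \emph{sources}, add them to $Z$, and reveal the edges that meet them. For any other cell $P$ and any $I\subset\{1,\ldots,M\}$, put
$$
P(I)=\{x\in P:\ x\text{ has a neighbor in }S_i\text{ exactly for }i\in I\},
$$
$$
\lambda(P,I)=|P|\prod_{i\in I}w(S_i).
$$
We may keep $P$, discard it, or replace it by some of the disjoint sets $P(I)$. The result is a configuration of depth $d+1$.

\begin{lemma}\label{split}
Fix $K>0$, and suppose that the sources have total weight at most $K$. With conditional probability $1-o(1/n)$, all pairs $(P,I)$ with $\lambda(P,I)\ge\ln^2n$ satisfy
$$
\tfrac12e^{-2K}\lambda(P,I)\le|P(I)|\le2\lambda(P,I).
$$
\end{lemma}

\begin{proof}
Write $w_i=w(S_i)$. A vertex of $P$ has no neighbor in $S_i$ with probability $(1-p)^{|S_i|}\in[e^{-2w_i},1]$. It has a neighbor there with probability between $w_ie^{-2w_i}$ and $w_i$. These events are independent for different vertices and different $i$. So $|P(I)|$ is binomial with mean between $e^{-2K}\lambda(P,I)$ and $\lambda(P,I)$. By the Chernoff bound, a given pair fails with probability $e^{-\Omega(\ln^2n)}$. Since $\sum_{P,I}\lambda(P,I)\le e^Kn$, there are $O(n)$ pairs to consider.
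\end{proof}

For $K=1$ the error factor is less than $15$. We never perform more than $O(\LL)$ rounds, so a.a.s.\ the conclusion of Lemma~\ref{split} holds every time we apply it. We assume this from now on.

\medskip
\textbf{Ehrenfeucht game}
\smallskip

In each of the $k$ rounds of this game, Spoiler picks a vertex in one of two graphs and Duplicator answers in the other. Duplicator wins if the chosen pairs form an isomorphism of induced subgraphs. Duplicator has a winning strategy if and only if the two graphs satisfy the same FO sentences of depth at most $k$ (see \cite{Libkin,Strange}).

\section{When the zero-one law fails}\label{fail}

By Lemma~\ref{sentence}, it suffices to show that the refinement soon becomes discrete. We first prove that this happens once we have cells of sufficiently many different sizes, and then construct such cells.

\subsection{From cells to single vertices}

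Given $\eta>0$, call a cell $S$ \emph{light} if $n^{-5\eta}\le w(S)\le n^{-\eta}$. A configuration is \emph{$\eta$-ready} if
\begin{itemize}
\item $|Z|\le n^\alpha\ln n$;
\item it has at least $1/\eta$ light cells;
\item it has further cells, called \emph{rungs}, such that for every $x\in[\alpha,1-2\eta]$ some rung has size in $[n^x,n^{x+2\eta}]$.
\end{itemize}

\begin{lemma}\label{finish}
There is $\eta_0=\eta_0(\alpha)\in(0,\alpha/12]$ with the following property. Let $(\ln n)^{-1/5}\le\eta\le\eta_0$, and suppose that a.a.s.\ we reach an $\eta$-ready configuration of depth $d$. Then a.a.s.\ $\Pi_{d'}$ is discrete for some
$$
d'\le d+\frac{3\LL}{\log(1/\eta)}+O(1).
$$
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\eta^{-1/2}\rfloor$. Choose $\eta_0$ so that all $\eta\le\eta_0$ satisfy
$$
\ell\ge\max\{24,2\eta^{-1/3}\},\qquad5\ell\eta\le\theta,\qquad12\eta\le\min\{\alpha,\theta\}.
$$
Since $n^\eta\ge\exp((\ln n)^{4/5})$, every fixed power of $\ln n$ is $n^{o(\eta)}$.

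\emph{Step 1: multiplying the light cells.} Suppose that we have $M$ light cells, where $\ell^2\le M\le\lceil n^{\eta/2}\rceil$. Use them as sources. Their total weight is less than $1$. For an $\ell$-element set $I$, write $\prod_{i\in I}w(S_i)=n^{-\sigma}$. Then $\ell\eta\le\sigma\le5\ell\eta$, so $x=\alpha+\sigma-4\eta$ lies in $[\alpha,1-2\eta]$. For a rung $P$ corresponding to $x$,
\begin{equation}\label{tuned}
n^{-4\eta-o(\eta)}\le p\,\lambda(P,I)\le n^{-2\eta}.
\end{equation}
By Lemma~\ref{split}, $P(I)$ is light. We keep one such cell for each $I$, and replace every rung $P$ by $P(\varnothing)$. A rung shrinks by a factor of at most $15$ in each round. Over $O(\LL)$ rounds it shrinks by a factor $n^{o(\eta)}$, so \eqref{tuned} remains valid when we repeat the step.

The number of light cells has become $\binom M\ell\ge(M/\ell)^\ell\ge M^{\ell/2}$. Initially we have at least $1/\eta\ge\ell^2$ of them. After at most $\lceil(\LL)/\log(\ell/2)\rceil$ rounds we therefore have at least $n^{\eta/2}$. Keep $\lceil n^{\eta/2}\rceil$ of them and perform one more round. This gives at least $n^{\ell\eta/4}\ge n^{6\eta}$ light cells.

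\emph{Step 2: separating most vertices.} Use $\lceil n^{6\eta}\rceil$ light cells as sources. Afterwards
$$
|Z|\le O(n^\alpha\ln n)+2n^{\alpha+5\eta}\le n^{1-\theta/2}.
$$
A vertex outside $Z$ has a neighbor in $S_i$ with probability $\pi_i\in[n^{-5\eta}/2,\,1/2]$. Two given vertices outside $Z$ have neighbors in the same sources with probability
$$
\prod_i\bigl(1-2\pi_i(1-\pi_i)\bigr)\le\exp\Bigl(-\sum_i\pi_i\Bigr)\le\exp(-n^\eta/2)=o(n^{-2}).
$$
The set $Z$ is a union of classes. So a.a.s.\ every vertex outside $Z$ is now a singleton class.

\emph{Step 3: separating the remaining vertices.} By the Chernoff bound, a.a.s.\ all degrees are at least $0.9np$, and any two vertices have fewer than $np/2$ common neighbors. Also, a.a.s.\ every set of $b\le n^{1-\theta/2}$ vertices spans at most $4bn^{\theta/2}$ edges. Indeed, a given set spans at most $bn^{\theta/2}/2$ edges in expectation. It violates the bound with probability at most $2^{-4bn^{\theta/2}}$, and there are at most $n^b$ such sets.

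Let $W_i$ be the union of the non-singleton classes of $\Pi_i$, and suppose that $|W_i|\le n^{1-\theta/2}$. A vertex with at least $np/2$ neighbors outside $W_i$ is the only vertex adjacent to all of them, so it is a singleton in $\Pi_{i+1}$. Hence every vertex of $W_{i+1}\subset W_i$ has at least $0.4np=0.4n^\theta$ neighbors in $W_i$. Counting edges inside $W_i$ gives $|W_{i+1}|\le20n^{-\theta/2}|W_i|$. Thus $\lceil2/\theta\rceil$ further refinements make the partition discrete.
\end{proof}

\subsection{The first rounds}

We now use the rooted start, with $Z$ equal to the set of roots. For a set of $j\le r$ roots, the corresponding class of $\Pi_0$ a.a.s.\ has size $(1+o(1))n^{1-j\alpha}$. For each $j\in\{1,\ldots,r\}$ there are at least three such classes. Keep the class with $j=0$ and two classes for each $j\in\{1,\ldots,r\}$, and call them \emph{reservoirs of index $j$}. Keep also a third class with $j=r$. Its weight is $(1+o(1))n^{1-(r+1)\alpha}=(1+o(1))n^{-c(1)}$.

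\begin{lemma}\label{start}
Let $\alpha\in(0,1)$, and let $t$ be a sufficiently large constant integer. A.a.s.\ at most $3t$ rounds produce a configuration with $|Z|=O(n^\alpha)$ that contains
\begin{itemize}
\item reservoirs $P_0,\ldots,P_r$ with $|P_j|=\Theta(n^{1-j\alpha})$;
\item for each integer $h\in[t,3t]$, a further $t$ cells of weight $\Theta(n^{-c(h)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that we have a bounded number of cells of weight $\Theta(n^{-c(h)})$, and use them as sources. Their total weight is bounded. By Lemma~\ref{add}, $c(h+1)=(j+1)\alpha+c(h)-1$ for some $j\in\{0,\ldots,r\}$. For a source $S_i$ and a reservoir $P$ of index $j$ we have $\lambda(P,\{i\})=\Theta(n^{\alpha-c(h+1)})$, and the exponent is positive. By Lemma~\ref{split}, $P(\{i\})$ has weight $\Theta(n^{-c(h+1)})$. We replace $P$ by $P(\varnothing)$, which has size $\Theta(|P|)$.

The number of new cells equals the number of sources if $j=0$, and is twice as large otherwise. If $j=0$, then $c(h+1)=c(h)-\theta$, which cannot happen $\lceil1/\theta\rceil$ times in succession. Starting from $h=1$, after $t-1$ rounds we therefore have $2^{\Omega(t)}\ge t(2t+1)$ cells for $h=t$. Now set $t$ of them aside, use the others as sources, and repeat until $h=3t$.
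\end{proof}

\subsection{The upper bounds for irrational $\alpha$}\label{upper}

Let $\alpha$ be irrational. Fix a large integer $t_0=t_0(\alpha)$ and put
$$
t_{i+1}=\lfloor\theta\,t_i\,q(t_i)/10\rfloor.
$$
We take $t_0$ so large that Lemma~\ref{start} applies, that $3/q(t_0)\le\eta_0$, and that $15t_i\le t_{i+1}\le t_i^2$ for all $i$.

\begin{lemma}\label{square}
Let $m=m(n)$ be such that $3t_m$ is moderate. Then, for the rooted start, a.a.s.\ $\Pi_d$ is discrete for some
$$
d\le m+\frac{3\LL}{\log(q(t_m)/3)}+O(1).
$$
\end{lemma}

\begin{proof}
An \emph{$h$-cell} is a cell $S$, labeled by the integer $h$, such that
$$
(\ln n)^{-h}\le w(S)\,n^{c(h)}\le(\ln n)^h.
$$
If $h$ is moderate, then both $n^{c(h)}$ and $n^{\alpha-c(h)}$ are at least $e^{\sqrt{\ln n}}$, while $(\ln n)^h=e^{o(\sqrt{\ln n})}$. This has two consequences. First, at most $\ln n$ cells with moderate labels have total weight less than $1$. Second, $n^{\alpha-c(h)}(\ln n)^{-h}\ge\ln^2n$. Together they allow us to apply Lemma~\ref{split} with $K=1$ below.

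A \emph{stock of level $i$} is a configuration that contains $t_i$ different $h$-cells for each integer $h\in[t_i,3t_i]$, together with reservoirs $P_0,\ldots,P_r$ such that
$$
\Omega(15^{-i}n^{1-j\alpha})\le|P_j|\le O(n^{1-j\alpha}).
$$
The implied constants do not depend on $i$. Lemma~\ref{start} provides a stock of level $0$. Note that $15^i\le t_i\le(\ln n)^{1/5}$ for $i\le m$.

\emph{One round raises the level by one.} Let $i<m$, and write $t=t_i$, $t'=t_{i+1}$, $q=q(t)$. Use all $t(2t+1)\le\ln n$ labeled cells as sources. By Lemma~\ref{net}, there is $h_0\in[t,2t)$ with $c(h_0)\le3/q$. Given an integer $h\in[t',3t']$, write
$$
h=1+\ell h_0+h_1,\qquad t\le h_1<t+h_0.
$$
Since $t'\ge15t$, we have $3\le\ell\le3t'/t\le0.3\,\theta q\le0.3t$. Therefore
$$
\sigma=\ell c(h_0)+c(h_1)<0.9\,\theta+\alpha<1.
$$
Take $j$ from Lemma~\ref{add}, so that $1-(j+1)\alpha-\sigma=-c(h)$.

Let $I$ consist of one $h_1$-cell and $\ell$ other cells, all of which are $h_0$-cells. Then $p\,\lambda(P_j,I)$ differs from $n^{-c(h)}$ by a factor of at most $O(15^i)(\ln n)^{h-1}=o((\ln n)^h)$. By Lemma~\ref{split}, $P_j(I)$ is an $h$-cell. The number of choices for $I$ is at least
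$$
\binom{t-1}{\ell}\ge\binom{t-1}3\ge t^2\ge t'.
$$
The set $I$ determines $h$, so all the new cells are disjoint. Replacing each $P_j$ by $P_j(\varnothing)$, we obtain a stock of level $i+1$.

\emph{One more round gives a ready configuration.} Put $t=t_m$ and $\eta=3/q(t)$. Then $(\ln n)^{-1/5}\le\eta\le\eta_0$ and $(\ln n)^{3t}=n^{o(\eta)}$. For each $h\in[t,2t)$ use one $h$-cell as a source, and index this source by $h$.

Let $x\in[\alpha,1-2\eta]$. By Lemma~\ref{net}, the interval $[x+\eta/2,\,x+3\eta/2]$ contains a number $1-(\alpha e-h)$ with $h\in[t,2t)$. As $0<\alpha e-h<1$, we have $\alpha e-h=j\alpha+c(h)$ for some $j\in\{0,\ldots,r\}$. The cell $P_j(\{h\})$ has size $n^{1-j\alpha-c(h)+o(\eta)}$, which lies in $[n^x,n^{x+2\eta}]$. We take these cells as the rungs.

By Lemma~\ref{net} again, some $h\in[t,2t)$ has $c(h)\in[2\eta,3\eta]$. The $t-1\ge1/\eta$ unused $h$-cells are light. Finally, $|Z|=O((m+1)n^\alpha)\le n^\alpha\ln n$. We have reached an $\eta$-ready configuration of depth $m+O(1)$, and Lemma~\ref{finish} completes the proof.
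\end{proof}

We now combine Lemmas~\ref{sentence} and~\ref{square}. Taking $m$ to be an arbitrarily large constant gives the upper bound of Theorem~\ref{all} for irrational $\alpha$, because $q(t_m)\to\infty$ as $m\to\infty$.

Next, suppose that $\mu<\infty$. Let $m$ be the largest index with $3t_m\le(\ln n)^{1/(5\mu)}$. Since $t_{m+1}\le t_m^2$, we have $\log t_m=\Theta(\LL)$. By \eqref{est1}, also $\log q(t_m)=\Theta(\LL)$. Thus a.a.s.
$$
D(G_n)\le m+O(1).
$$
Put $y_i=\log t_i$. By \eqref{est1}, $y_{i+1}\ge\bigl(\frac\mu{\mu-1}-o(1)\bigr)y_i$ as $i\to\infty$. Since $y_m\le\LL$, the upper bound of Theorem~\ref{exponent} follows.

Finally, suppose that \eqref{dioph} holds. By \eqref{est2}, $y_{i+1}\ge2y_i-(B+1)\log y_i$ if $t_0$ is large. Using $y_i\le2^iy_0$, we get
$$
\frac{y_m}{2^m}\ge y_0-(B+1)\sum_{i\ge0}\frac{i+\log y_0}{2^{i+1}}=y_0-(B+1)(1+\log y_0)\ge1,
$$
again for large $t_0$. Hence $m\le\LLL$, which proves the upper bound of Theorem~\ref{main}.

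\subsection{Proof of Theorem~\ref{star}}

Cells of size $\Theta(1/p)$ make the refinement much faster. Their neighborhoods have constant density, so a very large number of them can be intersected.

\begin{lemma}\label{tower}
Suppose that a.a.s.\ we reach a configuration of bounded depth with $|Z|=O(n^\alpha)$, a cell $P$ of size $\Theta(n)$, and three cells of weight $\Theta(1)$. Then a.a.s.\ $\Pi_d$ is discrete for some $d\le\log^*n+O(1)$.
\end{lemma}

\begin{proof}
Call one of the three cells $R$, and call the other two \emph{active}. In each round we use the active cells as sources, declare the sets $R(I)$ with $I\ne\varnothing$ active, and replace $R$ by $R(\varnothing)$. We keep $P$ unchanged. All sources lie in the three original cells, so their total weight is at most a constant $K$.

After $i$ rounds there are $M_i$ active cells, where $M_0=2$ and $M_{i+1}=2^{M_i}-1$. Let $\Lambda_0$ be a large constant, and put $\Lambda_{i+1}=(M_i+2)\Lambda_i$. Then $\Lambda_{i+1}=O(M_i^2)$. By Lemma~\ref{split} and induction, after $i$ rounds $R$ and all active cells have weight at least $e^{-\Lambda_i}$, as long as $\Lambda_i=o(\ln n)$.

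Put $s=\lceil3\log\ln n\rceil$, and stop at the first $i$ with $M_i\ge s$. Then $i\le\log^*n+O(1)$ and $\Lambda_i=O(s^2)$. Keep $s$ active cells and perform one more round. We obtain at least $\ln^3n-1$ active cells. Each of them, as well as $R$, has weight at least $e^{-O(s^3)}$, and at most $eK$ of them have weight above $1/e$.

Put $\eta=(\ln n)^{-1/5}$, so that $e^{O(s^3)}=n^{o(\eta)}$. In the last round use $N=\lceil\ln^2n\rceil$ active cells $S_1,\ldots,S_N$ of weight at most $1/e$ as sources.

The numbers $\lambda(P,\{1,\ldots,i\})$, for $0\le i\le N$, decrease from $\Theta(n)$ to less than $1$. Consecutive ones differ by a factor $n^{o(\eta)}$. So the sets $P(\{1,\ldots,i\})$ include the required rungs.

Next, cut $1,\ldots,N$ greedily into consecutive blocks $I$ with $\prod_{i\in I}w(S_i)=n^{-3\eta+o(\eta)}$, discarding a final incomplete block. Each block has at most $\ln n$ elements, so there are at least $1/\eta$ blocks. The corresponding cells $R(I)$ are light.

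Finally, $Z$ has grown by $O(n^\alpha)$ vertices in total. Thus the configuration is $\eta$-ready, and Lemma~\ref{finish} adds only $O(1)$ to the depth.
\end{proof}

The monadic start, with $Z=\varnothing$, satisfies the assumption of Lemma~\ref{tower}. Now let $\alpha$ be rational. For large $t$, some $h\in[t,3t]$ has $c(h)=0$, so by Lemma~\ref{start} the rooted start satisfies the assumption too. Lemma~\ref{sentence} gives both upper bounds of Theorem~\ref{star}. It also gives the upper bound of Theorem~\ref{all} for rational $\alpha$.

The lower bound is the usual counting argument. Ostrovsky and Zhukovskii \cite{OZ} proved that MSO sentences of depth at most $k$ divide all graphs into at most $T(k+2+\log^*k)$ equivalence classes. For $k=\log^*n-\log^*\log^*n-3$ this number is less than $n$. So fewer than $n$ isomorphism classes are definable at depth $k$. Each of them has probability at most $n!\,(1-p)^{\binom n2}=o(1/n)$. Theorem~\ref{star} is proved. The last estimate also shows that two independent samples are a.a.s.\ non-isomorphic, as used in Section~\ref{intro}.

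\subsection{Proof of Theorem~\ref{lfp}}

The sentences given by Lemma~\ref{sentence} have $r+4=\lceil1/\alpha\rceil+3$ variables. For the lower bound, note that $np^r$ is a positive power of $n$. By the union bound, a.a.s.\ for any $r$ vertices and any pattern of adjacencies to them, some further vertex realizes that pattern. On two graphs with this property, Duplicator wins the game with $r+1$ pebbles by maintaining a partial isomorphism. Such graphs therefore satisfy the same sentences with $r+1$ variables (see \cite{Libkin}). There are arbitrarily large graphs with this property, so part 1 follows.

For part 2, we use the standard ordering of a refinement process (cf.\ \cite{AV}). Take $r+2$ parameters as the roots, and order the classes of $\Pi_0$ in a fixed quantifier-free way. Given the order on $\Pi_d$, compare two vertices of the same class lexicographically, by the sets of classes in which they have neighbors. This step is first order, it only adds pairs to the strict order, and it orders the classes of $\Pi_{d+1}$. The final relation is thus an inflationary fixed point, and it is definable in LFP by the Gurevich--Shelah theorem.

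We have shown that, for every $\alpha\in(0,1)$, a.a.s.\ some choice of parameters makes this relation a linear order of $V$. By the Immerman--Vardi theorem, every polynomial time property is expressed on ordered graphs by an LFP sentence $\psi$ (see \cite{Libkin} for both theorems). The required sentence says that, for some parameters, our relation is a linear order with respect to which $\psi$ holds.

\section{When the zero-one law holds}\label{hold}

In this section $\alpha$ is irrational. Let $e(U)$ denote the number of edges spanned by a vertex set $U$. For disjoint vertex sets $U,A$ of a graph, put
$$
\delta(U/A)=|U|-\alpha\bigl(e(U\cup A)-e(A)\bigr).
$$
Clearly $\delta(U\cup U'/A)=\delta(U/A)+\delta(U'/A\cup U)$ for pairwise disjoint $U,U',A$. If $1\le|U|\le t$, then $|\delta(U/A)|\ge\gamma(t)$.

A set $A$ is \emph{$t$-closed} if $\delta(U/A)>0$ for all nonempty $U$ disjoint from $A$ with $|U|\le t$. It is \emph{closed} if it is $t$-closed for all $t$. All embeddings below are induced.

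\subsection{Extensions of growing size}

Call a graph $G$ \emph{$L$-generic} if it has the following two properties.
\begin{itemize}
\item[\textbf{G1}] The empty set is $L$-closed in $G$.
\item[\textbf{G2}] Let $A$ be a closed set in a graph $H$, let $u=|V(H)\setminus A|\ge1$, and let $t\ge1$ satisfy $|V(H)|+t\le L$. Then every embedding of $H[A]$ into $G$ with $(u+t)$-closed image extends to an embedding of $H$ with $t$-closed image.
\end{itemize}

\begin{lemma}\label{generic}
The graph $G_n$ is $L$-generic with probability $1-o(1)$, uniformly over moderate $L$.
\end{lemma}

\begin{proof}
Put $\varepsilon=e^{-\sqrt{\ln n}}$, so that $n^{-\gamma(L)}\le\varepsilon$. There are at most $L2^{L^2}=\varepsilon^{-o(1)}$ graphs on at most $L$ vertices. The expected number of sets $U$ with $|U|\le L$ and $\delta(U/\varnothing)<0$ is thus at most $L2^{L^2}\varepsilon=o(1)$. This gives G1.

To prove G2, we first count extensions. Fix a graph $H$ on at most $L$ vertices, a closed proper subset $A$, and an injection $f:A\to V$. Suppose that $H$ has $u$ \emph{new} vertices, that is, vertices outside $A$, and $e$ edges not inside $A$. Put $\nu=n^up^e$.

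For an injection $g:V(H)\to V$ extending $f$, let $I_g$ be the indicator that $g$ preserves adjacency and non-adjacency on all pairs not inside $A$. Let $X=\sum_gI_g$. Then ${\sf E}X=(1+o(1))\nu$, uniformly in our choices. We claim that a.a.s.
\begin{equation}\label{count}
\nu/2\le X\le2\nu\quad\text{for all $H$, $A$ and $f$.}
\end{equation}

Let $m=\lceil\ln n\rceil$, and expand ${\sf E}(X-{\sf E}X)^{2m}$ as a sum over sequences $g_1,\ldots,g_{2m}$. Say that two injections \emph{overlap} if their images of $V(H)\setminus A$ intersect. If some $g_i$ overlaps none of the others, the term vanishes by independence. Otherwise the overlap graph has at most $m$ components. The sequence can then be reordered so that at least $m$ of its members overlap an earlier one. The term has absolute value at most $2^{2m}p^b$, where $b$ is the number of distinct edges required by $g_1,\ldots,g_{2m}$ together.

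We sum $p^b$ by choosing the injections in order, and charge each one for the edges that were not required before. An injection that overlaps no earlier one contributes a factor of at most $\nu$. Suppose instead that $U\ne\varnothing$ is the set of new vertices that it maps into earlier images. There are at most $(2mL+1)^L$ choices for $U$ and the images of its vertices. Every edge with an end outside $A\cup U$ is required for the first time. So summing over the images of the remaining vertices gives at most $\nu n^{-\delta(U/A)}\le\nu\varepsilon$, because $A$ is closed.

There are at most $(2m)!$ reorderings and $2^{2m}$ choices for the overlapping positions. Since $(2mL+1)^L=\varepsilon^{-o(1)}$, we obtain
$$
{\sf E}(X-{\sf E}X)^{2m}\le(2m)!\,4^{2m}\,\nu^{2m}\bigl((2mL+1)^L\varepsilon\bigr)^m\le\nu^{2m}\varepsilon^{m/2}.
$$
By Markov's inequality,
$$
{\sf P}(|X-{\sf E}X|>\nu/3)\le(9\varepsilon^{1/2})^m=e^{-\Omega((\ln n)^{3/2})}.
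$$
There are only $e^{O((\ln n)^{6/5})}$ triples $(H,A,f)$, which proves \eqref{count}.

Now let $H,A,t$ and the embedding $f$ be as in G2. By \eqref{count}, $f$ has at least $\nu/2$ extensions to $H$. Suppose that the image $W$ of one of them is not $t$-closed. Then $\delta(U/W)\le-\gamma(L)$ for some $U$ with $|U|\le t$. The extension is therefore the restriction of an embedding of a graph $H'\supset H$ with image $W\cup U$.

The graph $H'$ has at most $L$ vertices. The set $A$ is closed in $H'$, because $f(A)$ is $(u+t)$-closed. By \eqref{count}, $f$ has at most $2\nu n^{\delta(U/W)}\le2\nu\varepsilon$ extensions to $H'$. Summing over $H'$, we see that at most $2L2^{L^2}\varepsilon\nu<\nu/2$ extensions to $H$ have an image that is not $t$-closed. This gives G2.
\end{proof}

\subsection{Duplicator's strategy}

Put $c_*(t)=\min\{c(h):1\le h\le t\}$, so that $\gamma(t)\le c_*(t)<1$. If $|U|\le t$ and $\delta(U/A)<0$, then $\delta(U/A)\le-c_*(t)$. Define
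$$
s_0=1,\qquad s_{j+1}=1+s_j\lceil1/c_*(s_j)\rceil.
$$
Note that $s_{j+1}\ge2s_j$.

\begin{lemma}\label{game}
Any two $2s_k$-generic graphs satisfy the same FO sentences of depth at most $k$.
\end{lemma}

\begin{proof}
Duplicator maintains the following condition. When $j$ rounds remain, the chosen pairs are contained in an isomorphism between the subgraphs induced by two $s_j$-closed sets $A,A'$, and $|A|\le s_{j+1}+\ldots+s_k$. By G1, this holds for $j=k$ with $A=A'=\varnothing$.

Let $j\ge1$ and $t=s_{j-1}$. By symmetry, assume that Spoiler picks a vertex $x$ in the graph containing $A$. If $x\in A$, Duplicator answers by the isomorphism and keeps the same sets.

Otherwise put $W_0=A\cup\{x\}$. As long as $W_i$ is not $t$-closed, form $W_{i+1}$ by adding a set $U$ with $|U|\le t$ and $\delta(U/W_i)<0$. Then
$$
|W_i\setminus A|\le1+it,\qquad\delta(W_i\setminus A\,/\,A)\le1-i\,c_*(t).
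$$
Since $A$ is $s_j$-closed, the process cannot reach $i=\lceil1/c_*(t)\rceil$. So it stops at a $t$-closed set $W$ with $u=|W\setminus A|\le s_j-t$.

The set $A$ is closed in the graph induced by $W$, and $A'$ is $(u+t)$-closed. Moreover, $|W|+t\le s_j+\ldots+s_k\le2s_k$. By G2, the isomorphism extends to an embedding of $W$ with $t$-closed image. Duplicator answers with the image of $x$, and the condition holds for $j-1$.
\end{proof}

\subsection{The lower bounds in Theorems~\ref{main}--\ref{all}}

Let $G$ be $2s_k$-generic, and let $\varphi\in\mathcal T_\alpha$ have depth at most $k$. Keep $k$ fixed and let $n'\to\infty$. By Lemma~\ref{generic}, a.a.s.\ $G_{n'}$ is $2s_k$-generic and satisfies $\varphi$. By Lemma~\ref{game}, $G$ satisfies $\varphi$ as well. Applying Lemma~\ref{generic} once more, we conclude that
\begin{equation}\label{lower}
{\sf P}(F(G_n)>k)=1-o(1)\quad\text{whenever $2s_k$ is moderate.}
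\end{equation}

\textbf{Theorem~\ref{exponent}.} Put $x_j=\log s_j$. By \eqref{est1}, for every $\varepsilon>0$ we have $x_{j+1}\le(\mu+\varepsilon)x_j+O_\varepsilon(1)$. Hence $x_k=O_\varepsilon((\mu+\varepsilon)^k)$. Therefore $2s_k\le(\ln n)^{1/(5\mu)}$ for some
$$
k=\frac{\LLL}{\log(\mu+\varepsilon)}-O_\varepsilon(1),
$$
and \eqref{lower} gives the lower bound.

\medskip
\textbf{Theorem~\ref{main}.} Here $\mu=2$, so the previous paragraph gives $x_j=O(3^j)$. By \eqref{est2},
$$
x_{j+1}\le2x_j+O(\log(x_j+2))=2x_j+O(j+1).
$$
Dividing by $2^{j+1}$ and summing, we get $x_k=O(2^k)$. Thus $2s_k\le(\ln n)^{1/10}$ for $k=\lfloor\LLL-C\rfloor$ and a large constant $C$. Now apply \eqref{lower}.

\medskip
\textbf{Theorem~\ref{all}.} For a rational $a/b\in(0,1)$, let $J(a/b,n)$ be the open interval of those $\alpha$ for which
$$
(\ln n)^{-1/2}<a/b-\alpha<2(\ln n)^{-1/2}.
$$
Let $n\ge n_0(b)$, where $n_0(b)$ is sufficiently large in terms of $b$ and $\omega$. Take an irrational $\alpha\in J(a/b,n)$, and put $L=\lfloor(\ln n)^{1/5}\rfloor$.

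Suppose that $1\le v\le L$ and $|v-\alpha e|<1$. Since $\alpha\ge1/(2b)$, we have $1\le e\le4bL$. Write
$$
v-\alpha e=\Bigl(v-\frac{ae}b\Bigr)+e\Bigl(\frac ab-\alpha\Bigr).
$$
The first summand is a multiple of $1/b$, and the second lies between $(\ln n)^{-1/2}$ and $1/(2b)$. So $v-\alpha e$ is either at least $(\ln n)^{-1/2}$ or at most $-1/(2b)$. It follows that $L$ is moderate and that $c_*(L)\ge1/(2b)$. Hence $s_{j+1}\le(2b+1)s_j$ as long as $s_j\le L$, and $2s_k$ is moderate for
$$
k=\Bigl\lfloor\frac{\log(L/2)}{\log(2b+1)}\Bigr\rfloor\ge\frac{\LL}{\omega(n)}.
$$

For each $N$, the union of the intervals $J(a/b,n)$ over all $a/b$ and all $n\ge\max\{N,n_0(b)\}$ is open and dense in $(0,1)$. By the Baire category theorem, some irrational $\alpha$ belongs to all these unions. For this $\alpha$, \eqref{lower} applies with $k\ge(\LL)/\omega(n)$ along an infinite sequence of $n$. Together with Section~\ref{fail}, this completes the proofs of Theorems~\ref{main}--\ref{all}.

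\end{document}
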